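# Hamilton cycles in all (2,s,3)-Cayley graphs and all truncated edge-transitive triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the truncation of every edge-transitive triangulation of a closed surface has a Hamilton cycle. In particular, every (2,s,3)-Cayley graph is Hamiltonian. This settles the case left open by Glover, Kutnar, Malnič and Marušič, in which s ≡ 2 (mod 4) and the group order is divisible by 4. The cycle is grown from a Petrie polygon. The construction needs a parity condition, which we derive from the absence of odd permutations in the group generated by the rotations of the triangles.

## 1. Introduction

A folklore form of Lovász's problem asks whether every finite connected Cayley graph with at least three vertices is Hamiltonian. This is known for graphs of prime-power order, even vertex-transitive ones [13], and for large, moderately dense Cayley graphs [2]. In general, cycles of linear length are known [12]. The cubic case is open.

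A **(2,s,3)-Cayley graph** is a graph Cay(Γ,{a,x,x⁻¹}), where Γ = ⟨a,x⟩ is finite and a, x, ax have orders 2, s ≥ 3 and 3. These are the standard cubic Cayley graphs of finite quotients of the modular group. The best previous results give a Hamilton cycle in three cases:

- |Γ| ≡ 2 (mod 4), by Glover and Marušič [4];
- s ≡ 0 (mod 4), by Glover, Kutnar and Marušič [5];
- s odd, by Glover, Kutnar, Malnič and Marušič [6].

The remaining case is s ≡ 2 (mod 4) and |Γ| ≡ 0 (mod 4). It includes SL₂(ℤ/2pℤ)/{±1} with its standard generators, for every odd prime p. To my knowledge, the best result covering this case is a cycle of length |Γ| − 2 [4].

A (2,s,3)-Cayley graph is the truncation of a triangulation of an orientable surface, and has hexagonal and s-gonal faces. The cycles of [4,5,6] are boundaries of trees of faces. Kotrbčík, Nedela and Škoviera have announced extensions of this method to other truncated triangulations, including some Cayley graphs on three involutions (see [10]).

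No such method can reach the remaining case. Suppose a Hamilton cycle of length N bounds a union of faces forming an orientable surface of genus γ. Euler's formula gives Σ(|f| − 2) = N − 2 + 4γ, summed over those faces. If all face lengths are 2 mod 4, then N ≡ 2 (mod 4).

### Results

A *map* is a cellular embedding of a finite connected graph in a closed surface, orientable or not. Loops and parallel edges are allowed. A *triangulation* is a map whose faces all have length 3. Its *truncation* is the cubic graph obtained by replacing each vertex of degree s by an s-cycle, following the cyclic order of the edges. A map is *edge-transitive* if its group of map automorphisms is transitive on edges.

**Theorem 1.** *The truncation of every edge-transitive triangulation has a Hamilton cycle.*

**Corollary 2.** *The following graphs are Hamiltonian:*

1. *every (2,s,3)-Cayley graph;*
2. *every graph Cay(Γ,{a,b,c}), where the finite group Γ is generated by distinct involutions a, b, c with (ab)³ = (ac)³ = 1;*
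3. *every finite connected cubic vertex-transitive graph of girth 6 in which each edge lies on a 6-cycle.*

The main new case of Theorem 1 is the one obstructed above: the vertex degree is 2 mod 4 and the number of triangles is divisible by 4. The proof does not distinguish between vertex degrees and does not use [5,6].

### Method

Kutnar and Marušič [11] studied when a cubic symmetric graph has an automorphism acting as an odd permutation. Their idea is to read off signs from generators, those of order 3 being even, and to compare these signs with counts of orbits and fixed points. For example, an arc-regular group of a cubic graph on n vertices contains an odd permutation exactly when n ≡ 2 (mod 4). They mention Hamiltonicity only as motivation.

We use this idea when 4 divides n, applying it to actions on Petrie polygons. Section 3 shows that a Hamilton cycle can be grown from an induced Petrie polygon of the dual map, provided every component of its complement is bridgeless and has an even number of edges. Section 4 uses signs of permutations to prove that this holds for all but two maps.

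## 2. The dual map and its Petrie polygons

Let X be the truncation of an edge-transitive triangulation. Let M be the dual of the triangulation. Let Y be the underlying cubic graph of M, with vertex set V and n = |V|.

Each edge e of Y is crossed by an edge e\* of X, its *rung*. The rungs form a perfect matching of X. A *corner* is a pair of edges e, f at a vertex of Y. Each corner gives an edge of X, joining the ends of e\* and f\* on the side of that corner. The three rungs and three corner edges at a vertex v form a hexagon H_v.

By edge-transitivity, Y has no loops, and if it has parallel edges then n = 2. In that case H_v is a Hamilton cycle. **From now on Y is simple.**

A *k-arc* is a non-backtracking walk of length k. A map automorphism fixing a 2-arc fixes a flag, and so is trivial. Thus a vertex stabilizer acts faithfully on the three incident edges.

It is also transitive on them. This is clear if Aut M is arc-transitive. Otherwise an orbit on arcs is an orientation of Y. If some vertex were both a head and a tail, then Aut M would be vertex-transitive, and every in-degree would be 3/2. So every vertex is a source or a sink, and transitivity follows.

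Hence each vertex v is fixed by exactly two automorphisms of order 3, the *rotations* at v. **Let G be the group generated by all rotations.** Since Y is connected, G is edge-transitive. In particular, all arc stabilizers in G have the same order. Vertices with a common neighbour lie in the same G-orbit. So either G is vertex-transitive, or its two vertex orbits form a bipartition of Y.

Since G is generated by elements of order 3, it acts by even permutations on every finite G-set. A generator of a nontrivial cyclic Sylow 2-subgroup of a finite group is odd in the regular action. Therefore:

> **(E)** No quotient of G has a nontrivial cyclic Sylow 2-subgroup. In particular, no quotient has order 2 mod 4.

For U ⊆ V, let d(U) be the number of edges of Y with exactly one end in U.

**Lemma 3.** *If 2 ≤ |U| ≤ n − 2, then d(U) ≥ 4.*

*Proof.* This is the standard atom argument. Suppose the minimum μ of d over these sets is at most 3. Then d ≥ μ on all nonempty proper subsets of V. Choose a smallest U with |U| ≥ 2 and d(U) = μ, so that |U| ≤ n/2.

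Let v ∈ U have a neighbour outside U. It has two neighbours in U, since otherwise d(U∖{v}) < μ. Let ρ be a rotation at v. Then 2 ≤ |U ∩ ρU| < |U| and U ∪ ρU ≠ V. The submodular inequality d(U ∩ ρU) + d(U ∪ ρU) ≤ 2μ gives d(U ∩ ρU) = μ, contradicting the choice of U. ∎

A 3-arc is a *zigzag* if its two corners lie on opposite sides of its middle edge. Every 2-arc extends uniquely, at either end, to a zigzag. A *Petrie polygon* is a periodic non-backtracking walk all of whose 3-arcs are zigzags, considered up to shift and reversal. Each corner belongs to exactly one Petrie polygon. We call these simply *polygons*.

Fix a polygon P = (v_i), with indices modulo its least period ℓ. Let w_i be the neighbour of v_i other than v_{i−1} and v_{i+1}, and call v_iw_i a *spoke*. Let D be the stabilizer of P in G, and let m be the number of polygons.

**Lemma 4.**

(a) *The polygons are cycles, and G permutes them transitively. Each vertex lies on three polygons and each edge on two. Thus mℓ = 3n, and two polygons sharing a vertex share an edge.*

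(b) *Some z ∈ D satisfies z(v_i) = v_{i+2} for all i.*

(c) *If v_i and v_j are in the same G-orbit, then some element of G maps (v_i,w_i) to (v_j,w_j). Every such element lies in D.*

*Proof.* (a) The rotations at v permute the three corners at v cyclically. By connectivity, G is transitive on polygons. Also, the polygons containing the three corners at v are either all distinct or all equal.

If they are all equal, then two corners at each neighbour of v belong to that polygon, and hence all three do. By connectivity there is then only one polygon, so G embeds in its dihedral group of shifts and reversals. Being generated by elements of order 3, G has order 3. This contradicts edge-transitivity, since Y has at least six edges. So the three polygons at every vertex are distinct.

In one period a polygon cannot traverse a corner twice in the same direction. It cannot traverse a corner in both directions either: it would then be its own reverse, forcing a loop or a backtrack. Hence polygons are cycles, and the remaining assertions follow.

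(b) Let ρ_i be the rotation at v_i sending v_{i−1} to v_{i+1}. Since ρ₁ preserves zigzags, it maps (v_{−1},v₀,v₁,v₂) to (w₂,v₂,v₁,w₁). Next, ρ₂ maps (w₂,v₂,v₁) to (v₁,v₂,v₃). So z = ρ₂ρ₁ maps (v_{−1},v₀,v₁) to (v₁,v₂,v₃). Unique extension of zigzags gives (b).

(c) Map v_i to v_j and, if necessary, compose with a rotation at v_j. Any element mapping (v_i,w_i) to (v_j,w_j) maps a corner of P to a corner of P, and so preserves P. ∎

## 3. Growing a Hamilton cycle

For nonempty R ⊆ V, an **R-cycle** is a cycle of X with two properties:

- its vertices are exactly the ends of the rungs e\* for which e has an end in R;
- it contains e\* whenever e has exactly one end in R.

For example, H_v is a {v}-cycle. The next lemma supplies the starting cycle that avoids the obstruction in Section 1.

**Lemma 5.** *If P is an induced cycle of Y, then X has a V(P)-cycle.*

*Proof.* By the zigzag condition, we can write (v_iv_{i+1})\* = x_iy_i so that the corner of P at v_i gives the edge y_{i−1}x_i of X. Deleting y_{i−1} and x_i from the hexagon at v_i leaves a path T_i of length 3 from x_{i−1} to y_i. Its middle edge is the rung of the spoke v_iw_i.

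Since P is induced, the spokes are distinct, so the paths T_i are vertex-disjoint. Together with the rungs y_ix_i they form a single cycle, which is a V(P)-cycle. ∎

We will enlarge this cycle one hexagon at a time, as in [4]. In place of the Payan–Sakarovitch theorem [15] used there, we need a version of Nebeský's theorem [14] with several roots. It belongs to the theory of parity-constrained orientations of Frank, Jordán and Szigeti [3] and Király and Szabó [9]. We include a proof.

Let F be a loopless multigraph, let S ⊆ V(F), and let π: V(F) → ℤ/2ℤ. Call an orientation *good* if every vertex v has in-degree π(v) mod 2 and is reachable from S by a directed path.

For nonempty U ⊆ V(F), let e(U) count the edges inside U, and let π(U) be the sum of π over U. Put p(U) = 1 if U ∩ S = ∅, and p(U) = 0 otherwise. Define β(U) by

β(U) ∈ {p(U), p(U)+1}, β(U) ≡ π(U) + e(U) (mod 2).

In a good orientation, at least β(U) edges enter U. For a partition 𝒰 of V(F), let e(𝒰) count the edges joining different parts. Define its *slack* by

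σ(𝒰) = e(𝒰) − Σ_{U∈𝒰} β(U).

**Lemma 6.** *If every partition has nonnegative slack, then F has a good orientation.*

*Proof.* We use induction on |V(F)| + |E(F)|. The one-part partition shows that β(V(F)) = 0. So this partition has slack 0, the number π(V(F)) + |E(F)| is even, and consequently every slack is even. Choose a partition 𝒰 of slack 0 with as many parts as possible.

*Case 1: all parts are singletons.* Then the numbers β({v}) sum to |E(F)|. The hypothesis for the partition into a set U and singletons gives

Σ_{v∈U} β({v}) ≥ e(U) + β(U).

Hakimi's theorem [7] says that prescribed in-degrees summing to |E(F)| can be realized if their sum over each set U is at least e(U). So some orientation has in-degrees β({v}). By the displayed inequality, an edge enters every nonempty set disjoint from S. Hence this orientation is good.

*Case 2: 𝒰 has one part and |V(F)| ≥ 2.* Every other partition has slack at least 2. In particular, there is an edge uv. Delete it and change π(v). The slack of a partition is unchanged if u and v are in the same part, and otherwise falls by at most 2. Apply induction, then restore the edge, directed from u to v.

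*Case 3: some part U has 1 < |U| < |V(F)|.* Contract U to a vertex, deleting the edges inside U. Give this vertex parity π(U) + e(U), and make it a root if U meets S. Slacks are preserved, so the contracted graph has a good orientation. Since σ(𝒰) = 0, exactly β(U) edges enter U.

If U meets S, put S′ = S ∩ U. Otherwise choose a directed path from S to the contracted vertex, call its last edge *principal*, and let S′ consist of the head of that edge in U. In either case there are ε = β(U) − p(U) ≤ 1 non-principal entering edges. For v ∈ U, let π′(v) be π(v) plus the number of entering edges with head v. Let β′ be the function defined by (F[U], S′, π′). Then β′(U) = 0.

Let 𝒜 be a partition of U with at least two parts. In passing from β to β′, a principal edge lowers the value of one part by 1, and a non-principal edge changes the value of one part by ±1. So

Σ_{A∈𝒜} β′(A) ≤ Σ_{A∈𝒜} β(A) − p(U) + ε ≤ Σ_{A∈𝒜} β(A) − β(U) + 2 ≤ e(𝒜).

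The last inequality holds because refining 𝒰 by 𝒜 gives slack at least 2, by the choice of 𝒰.

By induction, F[U] has a good orientation for S′ and π′. Combine the two orientations. All parities are correct. The set S′ is reachable from S, hence so is all of U, and hence so is every vertex. ∎

**Proposition 7.** *Suppose X has an R-cycle, and every component of Y − R is bridgeless and has an even number of edges. Then X is Hamiltonian.*

*Proof.* Let F be a component of Y − R. Let S be the nonempty set of its vertices with a neighbour in R, and let π(v) = deg_F(v) mod 2. Then β(V(F)) = 0. We claim that every nonempty proper U ⊂ V(F) is joined to V(F)∖U by at least 2β(U) edges.

- If U meets S, then β(U) ≤ 1, and F is connected and bridgeless.
- If U is a single vertex outside S, then β(U) = 1 and there are three such edges.
- Otherwise U misses R ∪ S and 2 ≤ |U| ≤ n − 2. There are d(U) ≥ 4 such edges by Lemma 3, and β(U) ≤ 2.

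Summing over the parts of a partition verifies the hypothesis of Lemma 6. So F has a good orientation, and in it all out-degrees are even.

Do this for every component, and direct all edges between R and V∖R away from R. Every vertex outside R is now reachable from R and has out-degree 0 or 2. The vertices outside R of out-degree 0 form an independent set I. Every vertex outside R ∪ I has exactly one in-neighbour, which is not in I.

Add the vertices outside R ∪ I to R one at a time, in order of directed distance from R. When u is added to the current set R′, its in-neighbour is already in R′. Its out-neighbours either lie in I or come later. So exactly one edge e joins u to R′. Replacing e\* by the other five edges of H_u turns an R′-cycle into an (R′ ∪ {u})-cycle.

We end with a (V∖I)-cycle. Since I is independent, every edge of Y has an end in V∖I. So this cycle contains every vertex of X. ∎

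## 4. The complement of a Petrie polygon

Put W = Y − V(P). This section proves the following.

**Proposition 8.** *Suppose 4 divides n, and M is neither the tetrahedron nor the dodecahedron. Then P is induced, and every component of W is bridgeless and has an even number of edges.*

### 4.1 Bridges and components

**Lemma 9.** *Either V(P) = V, or P is induced and W has no bridge.*

*Proof.* By Lemma 4(c), whether w_i lies on P depends only on the G-orbit of v_i. The ends of any edge represent all vertex orbits. So if P has a chord, then every w_i lies on P, and V(P) = V by connectivity.

Now let P be induced and suppose W has a bridge. Then some 2-edge-connected component B of W, possibly a single vertex, is joined to the rest of W by exactly one edge f. The stabilizer D_B of B in D fixes both ends of f. Hence |D_B| ≤ α, where α is the order of an arc stabilizer in G.

Suppose w_i, w_j ∈ B, where v_i ≠ v_j lie in the same G-orbit. There are 2α elements of G mapping (v_i,w_i) to itself or to (v_j,w_j). They lie in D by Lemma 4(c), and hence in D_B. This is impossible.

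So B receives at most one spoke from each vertex orbit, and d(B) ≤ 3. By Lemma 3, B is a single vertex receiving two spokes. The ends of these spokes on P have a common neighbour, so they lie in the same orbit. This is a contradiction. ∎

**Lemma 10.** *If some polygon is disjoint from P, then all such polygons lie in one component of W, and this component is D-invariant.*

*Proof.* Let δ be the largest distance in Y between a vertex and a polygon. By transitivity on polygons, some vertex u has distance δ from P. Let K be its component in W. A polygon in another component could be reached from u only through P, so its distance from u would exceed δ. Hence all polygons disjoint from P lie in K. Since D permutes these polygons, it preserves K. ∎

Every component of W receives a spoke. By Lemma 4(b), D therefore has at most two orbits on the components. We use one sign argument for two orbits and another for one orbit.

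### 4.2 The first sign argument

**Lemma 11.** *Suppose D has two orbits on the components of W, and let W₁ be the union of one orbit. If W₁ contains no polygon, then each of its components has an even number of edges.*

*Proof.* Here D is intransitive on V(P), so G has two vertex orbits by Lemma 4(c). Call them black and white, so that the spokes entering W₁ are those at black vertices of P. For a polygon Q = gP, put Q° = gW₁. This is well defined, and Q° contains no polygon. Moreover:

> **(∗)** The edges with exactly one end in Q° are the spokes of Q at its black vertices. Their ends in Q° are white.

*Step 1: all visits of polygons to the sets Q° have the same length.* It suffices to consider Q = P. For black v_i, follow the polygon that begins (v_{i±1}, v_i, w_i) until it first leaves P°. Let t_± be the number of vertices of P° visited. By Lemma 4(b), t_± does not depend on i. By (∗), it is odd.

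The walk beginning (v_{i+1}, v_i, w_i) leaves through (w_j, v_j, v_{j−1}) or (w_j, v_j, v_{j+1}), for some black v_j. In the first case, reversing the walk shows that t₊ = t₋.

In the second case, a power of z maps the walk to its reverse. It fixes the middle vertex and interchanges two of its neighbours, so it is a nontrivial element fixing an arc. Hence the stabilizer of (v_i,w_i) is also nontrivial. This stabilizer lies in D and interchanges v_{i−1} and v_{i+1}. Again t₊ = t₋.

Write t₊ = t₋ = 2λ + 1.

*Step 2: a first-in, first-out order.* For a vertex u, let 𝒬(u) = {Q : u ∈ Q°}. Travel along a directed polygon. By (∗), each step from black to white enters Q° for exactly one Q, and a step from white to black enters none. Every visit lasts 2λ + 1 vertices. So the sets Q° are left in the order in which they were entered, and |𝒬(u)| = λ for black u. A directed polygon through u orders 𝒬(u) linearly, by time of most recent entry.

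*Step 3: λ is even.* Take an edge bw with b black. Let Q₁ and Q₂ be the two polygons containing it. Direct Q₁ from b to w, and Q₂ from w to b. They define two linear orders on each of 𝒬(b) and 𝒬(w).

For each u ∈ {b,w}, one of the rotations at u maps the directed polygon Q₁ to the directed polygon Q₂. It therefore carries the first order on 𝒬(u) to the second. Having order 3, it acts on 𝒬(u) as an even permutation. Hence the two orders on 𝒬(u) disagree on an even number of pairs.

By (∗), 𝒬(w) is 𝒬(b) together with one more polygon Q₀, the one having bw as its spoke at b. The two orders on 𝒬(w) restrict to those on 𝒬(b). In the first order Q₀ comes last, since Q₀° has just been entered. In the second it comes first, since Q₀° is about to be left. So there are exactly λ more disagreements on 𝒬(w) than on 𝒬(b). Thus λ is even.

*Step 4: counting edges.* An edge lies in Q° exactly when its black end does. So each edge lies in λ of the subgraphs Q°. Double counting gives m|E(W₁)| = 3nλ/2, that is, |E(W₁)| = λℓ/2.

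The graph W₁ receives ℓ/2 spokes, and D permutes its components transitively. Hence a component receiving k spokes has λk edges, an even number. ∎

### 4.3 The second sign argument

**Lemma 12.** *Suppose 4 divides n, 4 does not divide m, and every two polygons meet. Then (n,ℓ) is (4,4) or (20,10).*

*Proof.* Let L be the kernel of the action of G on the m ≥ 3 polygons. For a subgroup A of G, write A′ for its image in G′ = G/L; primes do not denote derived groups here. Every two polygons share an edge, and G is edge-transitive. So G′ is transitive on unordered pairs of polygons.

The group D acts faithfully on the cycle P. Let C be its cyclic subgroup of shifts, so that z ∈ C and |D:C| ≤ 2. The elements of D∖C, which we call *reflections*, are involutions inverting C.

Let Ω be the set of polygons other than P. Each edge of P lies on exactly one member of Ω, and all members share equally many edges with P. The group C has one orbit, or two orbits of equal size, on the edges of P. So the same holds on Ω.

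*Case 1: C is transitive on Ω.* Then G′ is 2-transitive, and a generator of C′ is an (m−1)-cycle. This permutation is even, so m is even. Thus m ≡ 2 (mod 4) and m ≥ 6.

If D′ = C′, then |G′| = m(m−1) ≡ 2 (mod 4), contrary to (E). So |D′| = 2(m−1), and the stabilizer in D′ of a member of Ω has order 2. Its involution inverts C′, which is regular of odd order on Ω. So it fixes only one member of Ω.

Thus every pair of polygons is the fixed set of an involution. Each of these m(m−1)/2 involutions interchanges (m−2)/2 pairs. Each pair is interchanged by exactly two elements of G′. Hence (m−2)/2 ≤ 2, and m = 6.

Now G′ has order 60 and a non-normal Sylow 5-subgroup, so G′ ≅ A₅. Since D′ ≠ C′, we have L ≤ C. The perfect group G/L acts trivially on the cyclic group L, whereas a reflection inverts L. So L is central and |L| ≤ 2.

If |L| = 2, then G is SL₂(5) or A₅ × ℤ₂. The first has no involution outside L, although a reflection is one. The second violates (E). So L = 1 and |C| = 5. Then z⁵ = 1, so ℓ divides 10. Since n = 2ℓ is divisible by 4 and ℓ ≥ 3, we get (n,ℓ) = (20,10).

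*Case 2: C has two orbits on Ω.* Then m is odd and |C′| = (m−1)/2. Since mℓ = 3n, the number ℓ is divisible by 4.

Suppose |G′| is even. An involution interchanges some pair, so G′ is 2-transitive. As |D′| ≤ 2|C′| = m − 1, it is sharply 2-transitive. The (m−1)/2 elements of D′∖C′ are involutions fixing only P. So G′ has at least m(m−1)/2 involutions that each interchange (m−1)/2 pairs. Each pair is interchanged by only one element. Hence m = 3 and |G′| = 6, contrary to (E).

So |G′| is odd. The subgroup D has odd index m in G and contains z, which has even order ℓ/2. By (E), D is not cyclic. It is therefore generated by reflections, and these lie in L because |G′| is odd. Hence D = L and C′ = 1. Thus m = 3 and n = ℓ.

If |C| > 2, then C is characteristic in the normal dihedral subgroup D. Then G/C has order 6, contrary to (E). So ℓ/2 ≤ |C| ≤ 2, and n = ℓ = 4. ∎

### 4.4 Proof of Proposition 8

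We first show how to recognize the two excluded maps. Suppose that Y = K₄ and ℓ = 4, or that Y is the dodecahedral graph and ℓ = 10. Vertex stabilizers in Aut Y are then isomorphic to S₃, so G is the usual rotation group of the Platonic solid.

Up to reversal, M has two zigzags with a given middle edge. They are either the two zigzags or the two facial 3-arcs of the solid with that middle edge. By edge-transitivity of G, the same alternative holds at every edge. The facial alternative would give ℓ = 3 or ℓ = 5, respectively. So M has the zigzags, and hence the faces, of the solid. Both situations are therefore excluded by hypothesis.

If V(P) = V, then m = 3 and all polygons meet. Lemma 12 gives n = ℓ = 4, which is excluded. So, by Lemma 9, P is induced and W has no bridge. Also

|E(W)| = 3n/2 − 2ℓ = ℓ(m−4)/2.

This number is even because 4 divides n.

*Suppose D has two orbits on the components of W.* By Lemma 10, at most one orbit contains a polygon, and such an orbit is a single component. By Lemma 11, all components but at most one have an even number of edges. Since |E(W)| is even, they all do.

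*Suppose D has one orbit, consisting of c components.* If c = 1 we are done, so let c ≥ 2. By Lemma 10 and transitivity on polygons, every two polygons meet. Each component receives k = ℓ/c spokes and has k(m−4)/2 edges. This is even if 4 divides m.

Otherwise Lemma 12 gives (n,ℓ) = (20,10). Each component then has 10/c vertices and 10/c edges. Being bridgeless, it is a cycle, and so it is a pentagon. Thus Y is not bipartite, and G is arc-transitive.

The only connected simple cubic arc-transitive graphs of girth at most 5 are K₄, K₃,₃, the cube, the Petersen graph and the dodecahedral graph [4, §3]. So Y is the dodecahedral graph and ℓ = 10, which is excluded. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** As noted in Section 2, we may assume that Y is simple. Since Y is cubic, n is even.

Suppose n ≡ 2 (mod 4), and take any vertex v. The graph Y − v has 3n/2 − 3 edges, an even number. It is also connected and bridgeless. Otherwise its vertices split into two nonempty sets joined by at most one edge. One of these sets, U, contains at most one neighbour of v, so d(U) ≤ 2. But Y is 3-edge-connected by Lemma 3. Proposition 7 now applies with R = {v} and the cycle H_v.

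Suppose 4 divides n. If M is the tetrahedron or the dodecahedron, then X is the truncated tetrahedron or the truncated icosahedron. Both are well known to be Hamiltonian; explicit cycles appear in [4, §2]. In all other cases, Lemma 5 and Proposition 8 verify the hypotheses of Proposition 7 with R = V(P). ∎

**Proof of Corollary 2.**

(1) Attach discs to the cycles of the Cayley graph given by the relators xˢ and (ax)³. Every pair of edges at a vertex is used exactly once, so the result is a closed surface. Shrinking the s-gons to points gives a triangulation whose truncation is the Cayley graph. Its edges are the a-edges, which Γ permutes transitively. Theorem 1 applies.

(2) Let q be the order of bc. Attach discs along the relators (ab)³, (ac)³ and (bc)^q, and shrink the discs of the last kind. Again we obtain an edge-transitive triangulation whose truncation is the Cayley graph.

(3) Potočnik and Vidali [16, Theorem 1] classified the connected cubic vertex-transitive graphs of girth 6. Those in which every edge lies on a 6-cycle are the Desargues graph, skeletons of toroidal maps of type {6,3}, and truncations of arc-transitive triangulations. The Desargues graph is Hamiltonian. The toroidal graphs are honeycomb toroidal graphs, all of which are Hamiltonian [8] (see also [1]). Theorem 1 covers the truncations. ∎
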